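# Sharp bounds on the twistless tori of integrable birational mappings of the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Danilov theorem gives the rotation number of an integrable symplectic map of the plane as a ratio of two integrals. It does not say how this ratio varies from one invariant curve to the next. We show that, for birational maps with invariant curves of genus one, the number of its critical points obeys a bound that does not depend on the degree of the map or of the invariant. At most seven twistless tori surround a stable fixed point, and seven do occur with a polynomial invariant. Without a stable fixed point the bound is eight. For maps preserving a general rational area form, the two bounds become eight and nine. All four are attained in one explicit family of invariants.

---

The frequency of an oscillator with one degree of freedom depends on its energy. For a polynomial Hamiltonian of high enough degree, this dependence can have any number of extrema. For an integrable map, the part of the frequency is played by the rotation number. Let $M:(q,p)\mapsto(q',p')$ preserve an integral $\mathcal K(q,p)$ and an area form

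$$\Omega=\frac{dq\wedge dp}{D(q,p)} .$$

We call $M$ *canonical* if $D=1$. The **Danilov theorem** [1,2] (see [3] for general $D$) states that on a closed invariant curve

$$\nu(\mathcal K)=\frac{\tau}{T},\qquad \tau=\int_q^{q'}\varpi,\qquad T=\oint\varpi,\qquad \varpi=\frac{dq}{D\,\partial_p\mathcal K}. \tag{1}$$

A curve on which $d\nu/d\mathcal K=0$ is a *twistless torus*. These are the curves where the twist hypothesis of KAM theory fails, and they separate the ranges in which $\nu$ is monotone.

Equation (1) has been extended to several degrees of freedom [4] and applied to approximate invariants [5]. The shape of $\nu$ has mostly been studied one family at a time. It is monotone for the nonperiodic Lyness map [6] but not always for a composition of two Lyness maps [7], and it is known in elliptic integrals for symmetric McMillan maps [8]. Duistermaat developed the theory for Quispel–Roberts–Thompson (QRT) maps [9].

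In algebraic geometry, $\nu$ appears as a real Betti coordinate of a section of an elliptic surface [9,10]. The complex critical points of the Betti coordinates are finite in number [11,12], and Ulmer and Urzúa found an identity that counts them [13] (see also [14]). That identity is our main tool. On smooth levels, the number nine below follows from it directly once the two languages are matched. The new results are the reductions caused by stable fixed points and by the canonical form, and the real maps showing that none of the resulting bounds can be lowered.

Throughout, $M$ is a real birational map of infinite order, and $D$ and $\mathcal K$ are real rational functions. The generic complex level curve of $\mathcal K$ is assumed irreducible and of genus one. This covers the nonperiodic McMillan, Lyness and QRT maps with elliptic invariant curves.

Blow up the points where $\mathcal K$ is indeterminate, and contract the $(-1)$-curves in its levels. Then $\mathcal K$ becomes a relatively minimal fibration $X\to\mathbb P^1$ [15]. A level is *singular* if its reduced fiber in $X$ is not a smooth curve. Let $\delta$ be the number of singular levels, including complex and infinite ones.

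To include curves passing through infinity or through points of indeterminacy, we allow the plane to be replaced by any smooth real projective surface birational to it. An *invariant circle* is a closed curve in a real level of $\mathcal K$ along which $d\mathcal K\ne0$. A *center* is a nondegenerate extremum of $\mathcal K$. In both cases we require some iterate $M^n$ to be an analytic diffeomorphism nearby and to map the circle or point to itself. Then $\nu$ is the rotation number of $M^n$ divided by $n$.

A level $k\in\mathbb R\cup\{\infty\}$ is *stable* if it contains an invariant circle or a center. Near $k=\infty$ we use $1/\mathcal K$ in place of $\mathcal K$. We will see that $\nu$ is analytic at a stable level, and that the order $m(k)$ to which $d\nu/d\mathcal K$ vanishes there depends only on $k$. Set

$$N=\sum_{k\ \text{stable}}m(k).$$

Thus $N$ counts twistless levels with multiplicity, and two circles on the same level count once. An *island* is a disc filled by a center and invariant circles around it. Its circles lie on different levels, so it contains at most $N$ twistless tori.

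**Theorem 1.** *Let $e$ be the number of levels that are both stable and singular. Every level containing a center is one of them, and*

$$N\le\delta-3-e. \tag{2}$$

*Moreover, $\delta\le12$ in general and $\delta\le11$ for a canonical map. Hence $N$ is bounded as follows.*

| | any map | map with a center |
|---|---|---|
| general area form | 9 | 8 |
| canonical map | 8 | 7 |

**Theorem 2.** *Each of the four bounds is attained. Furthermore, there is a polynomial $\mathcal K(q,p)$ with an island in the $(q,p)$-plane that has the following property. Given any seven disjoint open annuli made of circles of the island, some canonical birational map with integral $\mathcal K$ is analytic on the island and has exactly one twistless torus in each annulus, and no others.*

**Proof of Theorem 1:**

*Step 1: the map is a translation.* On the generic level curve, $M$ is an automorphism of infinite order. Some power of it is therefore a translation of infinite order, which has no finite orbit. Since $\Omega=\varpi\wedge d\mathcal K$, the map preserves $\varpi$, so the zeros and poles of $\varpi$ form a finite invariant set. This set must be empty. Thus $\varpi$ is a holomorphic differential, and $M$, which preserves it, is itself a translation. It also follows that $\Omega$ has zeros and poles only along components of levels of $\mathcal K$.

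Let $\mathcal E\to\mathbb P^1$ be the Jacobian fibration of $X$. The translation defines a section $P$ of $\mathcal E$ of infinite order. Apart from multiplicities, $\mathcal E$ and $X$ have the same Kodaira fiber types [15]. As $X$ is rational, the Euler numbers of the singular fibers add up to 12. Hence $\delta\le12$, and the bundle of invariant differentials of $\mathcal E$ has degree $d=1$.

*Step 2: the counting identity.* Ulmer and Urzúa [13] attach to each complex level $k$ an integer $I(P,k)\ge0$, the order of contact of $P$ with the Betti foliation. We use three of their results.

(a) $I(nP,k)=I(P,k)$ for $n\ge1$, and $I(P,k)\ge1$ if the fiber is smooth.

(b) Let the fiber at $k_0$ be smooth or multiplicative (type $I_b$), and let $\omega$ be a primitive period that is single-valued around $k_0$. Suppose that $P$ has an elliptic logarithm $z$ for which $h=z/\omega$ is holomorphic at $k_0$, with $h(k_0)$ real. Then $I(P,k_0)=\operatorname{ord}_{k_0}\big(h-h(k_0)\big)$.

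(c) Over a base of genus $g$, the sum of $I(P,k)-1$ over all levels is $2g-2-d$. In our case,

$$\sum_{k\in\mathbb P^1(\mathbb C)}\big(I(P,k)-1\big)=-3. \tag{3}$$

*Step 3: analyticity at a stable level $k_0$.* Near an invariant circle, the complex level is a single smooth branch. Near a center, it consists of two conjugate branches, along which the real form $\Omega$ has equal orders. In either case $\Omega/(\mathcal K-k_0)^a$ is regular and nonzero nearby for some integer $a$. We use this form in Eq. (1), which does not change $\tau/T$.

Let $\tau$ now denote the time of flight for $M^n$. For a circle, $T$ and $\tau$ are analytic at $k_0$, and $T(k_0)\ne0$.

For a center, choose analytic Morse coordinates with $\mathcal K-k_0=\pm r^2$ and $\Omega=\rho\,r\,dr\wedge d\theta$. Then $\varpi=\mp\frac12\rho\,d\theta$, so $T$ and $\tau$ are analytic in $r$ and $T(k_0)\neq0$. They do not depend on the initial angle, and $(r,\theta)$ and $(-r,\theta+\pi)$ are the same point. Hence they are even in $r$, and therefore analytic in $\mathcal K$.

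*Step 4: proof of Eq. (2).* For real $k$ on at least one side of $k_0$, $T(k)$ is a period of $\varpi$ and $\tau(k)$ is an elliptic logarithm of $nP$. Both statements persist in a punctured complex disc by analytic continuation. Since $T$ is nonzero and single-valued, the local monodromy fixes a nonzero cycle. The monodromy of an additive fiber fixes no such cycle, so the fiber is smooth or multiplicative.

Write $T=l\omega$, with $l$ a nonzero integer and $\omega$ primitive. Then $\tau/\omega=l\,n\,\nu$ is holomorphic and real at $k_0$. Properties (a) and (b) give

$$I(P,k_0)=1+m(k_0). \tag{4}$$

In particular, $m(k_0)$ is finite and depends only on the level.

By Eq. (4), the stable levels contribute $N$ to the sum (3). Each of the other $\delta-e$ singular levels contributes at least $-1$, and each remaining level at least $0$. Hence $-3\ge N-(\delta-e)$, which is Eq. (2).

*Step 5: a center lies on a singular level.* Resolve the indeterminacies of $\mathcal K$ on the surface containing the center. The result is a blow-up of $X$. If the level were not singular, its fiber there would be a smooth curve of genus one with trees of rational curves attached. The center would be a crossing point of this fiber, and removing any crossing point disconnects it. The small circles around the center are the vanishing cycles of the crossing, so they would be homologous to zero in the nearby fibers. This gives $T=0$, contrary to Step 3.

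*Step 6: canonical maps.* Let $Y$ be a blow-up of $\mathbb P^2$ on which $\mathcal K$ is everywhere defined. It is also a blow-up of $X$. The poles of $dq\wedge dp$ on $Y$ lie in the preimage of the line at infinity, which is a tree of smooth rational curves with normal crossings.

On $X$, the divisor of $\Omega$ is supported in fibers by Step 1. Being a canonical divisor, it has zero intersection with every fiber component. By Zariski's lemma [15], it is a rational combination of whole fibers. A rational surface carries no nonzero holomorphic two-form, so $\Omega$ has a pole along every component of some fiber $F$.

The support of $F$ is not a smooth curve of genus one, because all polar curves on $Y$ are rational. Nor is it a nodal curve or a cycle of curves. Indeed, blowing up a crossing of two branches with pole orders $a,b\ge1$ produces a curve with pole order $a+b-1\ge1$, so a cycle of poles would survive on $Y$.

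Thus $F$ is additive, as in the additive cases of Sakai's classification of discrete Painlevé equations [16]. Its Euler number is at least 2, and therefore $\delta\le11$. **Q.E.D.**

No integral has to be evaluated to use Eq. (2). It is enough to list the singular levels and the centers. The theorem also restricts the expansion in the action $J$ at a center of a canonical map in the plane,

$$\nu=\nu_0+\mu_1J+\mu_2J^2+\cdots .$$

Since $dJ/d\mathcal K\ne0$, at least one of $\mu_1,\dots,\mu_8$ is nonzero.

The assumption on the genus cannot be dropped. Curves of genus two or more force $M$ to be periodic. In genus zero there is no bound. To see this, put $\zeta=q+ip$ and $\mathcal K=|\zeta|^2$, and take any real polynomial $f$. The map $\zeta'=\zeta\,(1+if(\mathcal K))/(1-if(\mathcal K))$ is canonical and birational, with $\nu=\pi^{-1}\arctan f(\mathcal K)$.

Our first example is a check against a known case, the McMillan map treated in [1]:

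$$q'=p,\qquad p'=-q+\frac{2ap}{1+p^2},\qquad \mathcal K=q^2p^2+q^2+p^2-2aqp,$$

with $0<|a|<1$. The identity $q\,\partial_q\mathcal K-p\,\partial_p\mathcal K=2(q^2-p^2)$ places the critical points on $q=\pm p$, and the critical values are $0$ and $-(1\mp a)^2$. In $\mathbb P^1\times\mathbb P^1$, the finite levels are smooth at infinity. Counting the level $\infty$, we have $\delta\le4$. The origin is a center, so Eq. (2) gives $N=0$. The rotation number is therefore strictly monotone between its limits $\arccos(a)/2\pi$ and $1/4$.

Our second example proves Theorem 2. Consider

$$\begin{aligned}A&=x^3-3x+\alpha-y+\varepsilon_1(x+1)y^2,\\ B&=y^3-3y-x+\varepsilon_2\,x^2y,\end{aligned}\qquad \mathcal K=\frac AB,\qquad \Omega=\frac{dx\wedge dy}{B}. \tag{5}$$

Here $\alpha\neq0$ is small and fixed, and $\varepsilon=(\varepsilon_1,\varepsilon_2)$ is then taken small.

For $\alpha=\varepsilon_1=\varepsilon_2=0$, substitute $x=2\cos\phi$. The equations $A=B=0$ become $y=2\cos3\phi$ and $\cos9\phi=\cos\phi$. They have nine distinct real solutions, given by $\phi=\pi j/4$ for $0\le j\le4$ and $\phi=\pi j/5$ for $1\le j\le4$. By Bézout's theorem these are all the intersections, and they are transversal. They persist for small parameters as real base points $b_i=(x_i,y_i)$, $i=1,\dots,9$.

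Every cubic of the pencil is irreducible. For $\varepsilon=0$, the cubics $A=0$ and $B=0$ are graphs, and the others are

$$x^3+(k-3)x+\alpha-ky^3+(3k-1)y=0,\qquad k\ne0 .$$

A line contained in such a cubic would have the form $y=sx+t$ with $ks^3=1$. The coefficient of $x^2$ then forces $t=0$, and the constant term forces $\alpha=0$, which is excluded. Reducible cubics form a closed set, so irreducibility persists for small $\varepsilon$.

Thus $X$ is the plane blown up at the $b_i$. Take $b_9$ as the origin on each cubic, and let $P_1,\dots,P_8$ be the sections defined by the other base points. They are disjoint from each other and from the zero section, and no fiber is reducible. The height formula [17, Sec. 11.8] therefore gives the positive definite pairing

$$\langle P_i,P_j\rangle=\begin{cases}2,&i=j,\\1,&i\ne j.\end{cases} \tag{6}$$

For nonzero $\mathbf n\in\mathbb Z^8$, let $M_{\mathbf n}$ be the translation by $2\sum n_iP_i$. It is a real automorphism of $X$ of infinite order, and it preserves $\mathcal K$ and $\Omega$. Because of the factor 2, it maps each real component of each smooth cubic to itself. Its rotation number is $\sum n_i\nu_i$, where $\nu_i$ belongs to the translation by $2P_i$.

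When $\varepsilon_2=0$, these maps are canonical in suitable variables. Put

$$y=y_9+qp,\qquad x=y^3-3y-p. \tag{7}$$

This change is birational, with $p=B$, and it is a diffeomorphism where $B\neq0$. It gives $\Omega=dy\wedge dp/p=dq\wedge dp$. At $p=0$ the point $(x,y)$ is $b_9$, where $A$ vanishes. Hence $\mathcal K=A/p$ is a polynomial in $q$ and $p$.

**Lemma 1.** *Take a continuous family of real components over an open interval of nonsingular levels, and seven disjoint open subintervals. There is a nonempty open cone of vectors $\mathbf c\in\mathbb R^8$ for which $\sum c_i\nu_i'$ takes both signs in each subinterval.*

**Proof:** We first show that $\nu_1',\dots,\nu_8'$ are linearly independent over $\mathbb R$. (Independence of Betti maps is known; see [11], where it is attributed to André.)

Write the elliptic logarithm of a section $Q$ as $\beta_1\omega_1+\beta_2\omega_2$, with real $\beta_1,\beta_2$ and a basis of periods $\omega_1,\omega_2$. By [11, Theorem 3.2], applied after a base change to Legendre form,

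$$\int d\beta_1\wedge d\beta_2=C\,\langle Q,Q\rangle . \tag{8}$$

The integral runs over the nonsingular complex levels, and $C\ne0$ is a normalizing constant.

That theorem requires a non-isotrivial pencil, and ours is one. The real locus of $X$ has Euler characteristic $1-9=-8$, whereas a smooth or cuspidal real cubic has Euler characteristic zero. Some cubic is therefore nodal, so the $j$-invariant has a pole.

The integrand and the right side of Eq. (8) are quadratic in $Q$. By polarization, the identity extends to the real combinations $Q=2\sum c_iP_i$.

Suppose that $\sum c_i\nu_i$ equals a constant $\lambda$ on an interval. The functions $z_i=\nu_iT$ are logarithms of $2P_i$, and they satisfy $\sum c_iz_i=\lambda T$. This relation persists under analytic continuation, so $\beta_1$ and $\beta_2$ are locally constant for $Q$. The integral (8) then vanishes, and Eq. (6) gives $\mathbf c=0$.

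By independence, $\det\big(\nu_i'(k_j)\big)_{i,j\le7}$ is an analytic function of $(k_1,\dots,k_7)$ that is not identically zero. Choose one $k_j$ in each subinterval so that this determinant is nonzero. Some nontrivial combination $f$ of the eight functions vanishes at all seven points. Another combination $g$ can be given arbitrary values at these points.

At each $k_j$ where $f$ does not change sign, give $g(k_j)$ the sign opposite to that of $f$ nearby. For small $\eta>0$, the function $f+\eta g$ then takes both signs in every subinterval. This property is open and is preserved by positive scaling. **Q.E.D.**

We next examine two special levels. For $\varepsilon_1=0$, the level $\mathcal K=0$ has a cusp at infinity. It is the origin of the chart $(u,w)=(x/y,1/y)$, in which

$$\mathcal K=\frac{u^3+\varepsilon_1(u+w)-w^2(1+3u-\alpha w)}{1-3w^2-uw^2+\varepsilon_2u^2}. \tag{9}$$

For $\varepsilon_2=0$, the level $\mathcal K=\infty$ has a cusp at the origin of the chart $(u,w)=(y/x,1/x)$, in which

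$$\frac1{\mathcal K}=\frac{u^3+\varepsilon_2u-w^2(1+3u)}{1-3w^2+\alpha w^3-uw^2+\varepsilon_1(1+w)u^2}. \tag{10}$$

Let $j=1$ in the first case and $j=2$ in the second. In both, the second $w$-derivative equals $-2$ at $u=w=0$, $\varepsilon=0$. The vanishing of the first $w$-derivative therefore defines $w$ as an analytic function of $(u,\varepsilon)$. Let $\kappa(u,\varepsilon)$ be the function (9) or (10) restricted to this curve.

We have $\kappa=u^3+O(u^4)$ when $\varepsilon_j=0$, and $\partial\kappa/\partial\varepsilon_j=u+O(u^2)$ when $\varepsilon=0$. Hence

$$\partial_u\kappa=u^2g_1+\varepsilon_jg_2, \tag{11}$$

where $g_1$ and $g_2$ are analytic and equal 3 and 1 at the origin.

For $\varepsilon_j>0$, there is thus no real critical point in a fixed neighborhood of the former cusp. For $\varepsilon_1<0$, there is a nondegenerate maximum at $u\approx-\sqrt{|\varepsilon_1|/3}$. It is the only singular point of its irreducible cubic, so every $M_{\mathbf n}$ fixes it, and it is a center.

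The first alternative creates a twistless torus. This is the mechanism that Dullin and Ivanov found in the saddle-center bifurcation [18]. We give a proof for the present family.

**Lemma 2.** *Fix $\mathbf n$, and suppose that $\sum n_i(x_i-x_9)\ne0$ at $\varepsilon=0$. Then any given neighborhood of $\mathcal K=0$ contains a twistless level of $M_{\mathbf n}$ for all sufficiently small $\varepsilon$ with $\varepsilon_1>0$. The same holds at $\mathcal K=\infty$ for $\varepsilon_2>0$, provided that $\sum n_i(y_i-y_9)\ne0$.*

**Proof:** On the level $k$ we have $\varpi=dx/(\partial_yA-k\,\partial_yB)$. For $k=0$ and $\varepsilon=0$, the smooth real part of the level is the graph $y=x^3-3x+\alpha$, on which $\varpi=-dx$. Define

$$\tau(k,\varepsilon)=2\sum_{i=1}^8n_i\int_{b_9}^{b_i}\varpi$$

by integrating along real arcs close to this graph. This is a time of flight for $M_{\mathbf n}$. It is continuous near $(0,0)$, and $\tau(0,0)=-2\sum n_i(x_i-x_9)\ne0$.

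Choose $k_*>0$ so small that, for $|k|\le k_*$ and small $\varepsilon$, $\tau$ stays away from zero. We also require that $k=0$ be the only singular level in this range at $\varepsilon=0$.

For small $\varepsilon$ with $\varepsilon_1>0$, there is no real critical point with $|\mathcal K|\le k_*$. This follows from Eq. (11) near the cusp and from compactness elsewhere. The real components through $b_9$ then form an analytic family of invariant circles over $[-k_*,k_*]$.

As $\varepsilon\to0$, the periods $T(\pm k_*,\varepsilon)$ stay bounded. In contrast, $|T(0,\varepsilon)|\to\infty$. Indeed, the circle at $k=0$ contains arcs converging to any compact arc of the graph, and $\int|dx|$ diverges over the whole graph. The nonvanishing function $|\nu|=|\tau/T|$ is therefore smaller at $k=0$ than at both endpoints. It has an interior minimum, where $\nu'=0$.

At $\mathcal K=\infty$, use the parameter $1/\mathcal K$ and the form $\mathcal K\varpi$. For $\varepsilon=0$, this form equals $-dy$ on the graph $x=y^3-3y$, and the same argument applies. **Q.E.D.**

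**Proof of Theorem 2:** First fix a small $\varepsilon_1<0$ and put $\varepsilon_2=0$. Equation (9) gives $\partial_w\mathcal K=\varepsilon_1\ne0$ on $w=0$, so the center lies in the finite $(x,y)$-plane. It also satisfies $B\neq0$. A small island around it is therefore carried diffeomorphically into the $(q,p)$-plane by Eq. (7). We take the island so small that all its circles lie on nonsingular levels. It contains no base point, so every $M_{\mathbf n}$ is analytic on it.

Apply Lemma 1 to the seven given annuli. An open cone contains a nonzero integer vector $\mathbf n$, and the canonical map $M_{\mathbf n}$ has a twistless torus in each annulus. Theorem 1 gives $N\le7$, so there is exactly one in each and there are no others. This proves the second assertion and attains the bound 7.

For the other three bounds, start from $\varepsilon=0$. Apply Lemma 1 inside a compact interval of nonsingular real levels, which contains neither $0$ nor $\infty$. The $x_i$ are distinct, and so are the $y_i$. The two conditions in Lemma 2 thus exclude only two hyperplanes, and we can choose an integer vector $\mathbf n$ in the cone that satisfies both.

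The seven sign changes of $\nu'$ persist for small $\varepsilon$. Lemma 2 adds twistless levels outside the chosen interval:

- For $\varepsilon_1>0$ and $\varepsilon_2>0$, it adds two, so $N\ge9$.
- For $\varepsilon_1>0$ and $\varepsilon_2=0$, it adds one. The map is canonical by Eq. (7), and $N\ge8$.
- For $\varepsilon_1<0$ and $\varepsilon_2>0$, it adds one. The map has a center, and $N\ge8$.

Theorem 1 turns each inequality into an equality. **Q.E.D.**

For birational maps with invariant curves of genus one, the function defined by Danilov's formula is thus far more constrained than the frequency of a polynomial oscillator. In any island of a canonical map it consists of at most eight monotone pieces, however high the degree, and eight pieces occur. Two finer questions remain open here. The extremal maps come from a rational approximation, so we have no bound on their degrees and do not know whether a real QRT map attains $N=9$. For noncanonical maps with a center, we have also not decided whether all eight twistless tori can lie in one island.

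---

[1] T. Zolkin, S. Nagaitsev, and V. Danilov, *Rotation number of integrable symplectic mappings of the plane*, arXiv:1704.03077.

[2] S. Nagaitsev and T. Zolkin, *Betatron frequency and the Poincaré rotation number*, Phys. Rev. Accel. Beams **23**, 054001 (2020).

[3] A. Cima, A. Gasull, and V. Mañosa, *Studying discrete dynamical systems through differential equations*, J. Differential Equations **244**, 630 (2008).

[4] C. E. Mitchell, R. D. Ryne, K. Hwang, S. Nagaitsev, and T. Zolkin, *Extracting dynamical frequencies from invariants of motion in finite-dimensional nonlinear integrable systems*, arXiv:2106.02625.

[5] Y. Li, S. Nagaitsev, D. Xu, Y. Hao, and C. Mitchell, *Approximate invariant analysis: an efficient framework for nonlinear beam dynamics, Part I*, arXiv:2605.12267.

[6] F. Beukers and R. Cushman, *Zeeman's monotonicity conjecture*, J. Differential Equations **143**, 191 (1998).

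[7] A. Cima, A. Gasull, and V. Mañosa, *On two and three periodic Lyness difference equations*, arXiv:0912.5031.

[8] T. Zolkin *et al.*, *Dynamics of McMillan mappings III. Symmetric map with mixed nonlinearity*, arXiv:2410.10380.

[9] J. J. Duistermaat, *Discrete Integrable Systems: QRT Maps and Elliptic Surfaces* (Springer, 2010).

[10] P. Corvaja and U. Zannier, *Finiteness theorems on elliptical billiards and a variant of the dynamical Mordell–Lang conjecture*, arXiv:2103.11347.

[11] P. Corvaja, J. Demeio, D. Masser, and U. Zannier, *On the torsion values for sections of an elliptic scheme*, J. Reine Angew. Math. **782**, 1 (2022).

[12] S. Cantat and R. Dujardin, *Invariant measures for large automorphism groups of projective surfaces*, arXiv:2110.04213.

[13] D. Ulmer and G. Urzúa, *Bounding tangencies of sections on elliptic surfaces*, Int. Math. Res. Not. (2021); arXiv:2002.01906. Properties (a) and (b) are in Sec. 4, and (c) is stated in Sec. 1.

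[14] N. Mok and S.-C. Ng, *Multiplicities of the Betti map associated to a section of an elliptic surface from a differential-geometric perspective*, arXiv:2206.09405.

[15] W. Barth, K. Hulek, C. Peters, and A. Van de Ven, *Compact Complex Surfaces*, 2nd ed. (Springer, 2004), Chaps. III and V.

[16] H. Sakai, *Rational surfaces associated with affine root systems and geometry of the Painlevé equations*, Commun. Math. Phys. **220**, 165 (2001).

[17] M. Schütt and T. Shioda, *Elliptic surfaces*, arXiv:0907.0298.

[18] H. R. Dullin and A. V. Ivanov, *(Vanishing) twist in the saddle-centre and period-doubling bifurcation*, arXiv:nlin/0305033.
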